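\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\widehat{\operatorname{Diff}}(\C^d,0)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Equations in groups of germs of diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated group of formal or holomorphic germs
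of diffeomorphisms of $(\C^d,0)$ is equationally Noetherian;
i.e., every system of equations in finitely many unknowns
is equivalent to a finite subsystem.
One subsystem serves for jets of all orders.
The proof passes through $p$-adic analytic maps close to the identity,
and rests on a quantitative basis theorem
for $p$-adic partial differential equations of infinite order.
\end{abstract}

\maketitle

A group is \defi{equationally Noetherian} if every system of equations
in finitely many unknowns, with coefficients in the group,
has the same solutions as one of its finite subsystems.
This is the basic finiteness condition
of algebraic geometry over groups~\cite{BMRe99}.
Bryant~\cite{Bry77} and Guba~\cite{Gub86} deduced it for linear groups
from Hilbert's basis theorem,
and Sela~\cite{Sel09} and Weidmann and Reinfeldt~\cite{WR19}
proved it for hyperbolic groups.
We consider the same question for finitely generated groups
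of germs of diffeomorphisms,
such as holonomy groups of compact leaves of analytic foliations.
These groups include surface groups~\cite{CCGS19}
and are residually finite~\cite{CD22}, but they need not be linear:
for $n \ge 3$, the nonlinear group $\Aut(F_n)$~\cite{FP92}
acts faithfully on the germ of $\SL_2(\C)^n$ at the identity.
Hilbert's theorem does apply to the group of $N$-jets,
but it yields a subsystem that depends on $N$.
The closest earlier work that we know of is by
Marde\v{s}i\'c, Novikov, Ortiz-Bobadilla, and Pontigo-Herrera~\cite{MNOP25},
who apply the Ritt--Raudenbush basis theorem~\cite{Rau34}
to coefficients of holonomy maps close to the identity in one variable.

Theorem~\ref{T:formal} settles the question in every dimension,
with a subsystem independent of $N$.
To our knowledge, the answer was not in the literature
even for germs tangent to the identity in one variable.
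Although the statement concerns possibly divergent series over $\C$,
we deduce it from a $p$-adic inequality, Theorem~\ref{T:padic}.
That inequality comes from Theorem~\ref{T:basis},
an analogue of the Ritt--Raudenbush theorem
that allows equations of infinite order
and controls approximate solutions as well as exact ones.

The statements require some notation.
Let $\xx=(x_1,\ldots,x_d)$, and let $\mm$ be the maximal ideal of $\C[[\xx]]$.
Let $\Diff$ be the group, under composition,
of $d$-tuples of elements of $\mm$ with invertible linear part.
Let $F_m$ be the free group of rank $m$.
For a word $w$ and an $m$-tuple $\ff$ of group elements,
let $w(\ff)$ be the value of $w$ at $\ff$.
Let $K$ be an algebraically closed complete valued extension of $\Q_p$.
Write $\OO_E$ for the valuation ring of a valued field $E$.
For a $p$-adically complete ring $A$
and a possibly infinite set $Z$ of indeterminates,
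let $A\langle Z\rangle$ be the $p$-adic completion of $A[Z]$.
Let $\|\;\|$ be the Gauss norm on $\OO_K\langle\xx\rangle$,
extended to tuples by taking the maximum.
For $0<r<1$, let
\[
  G_r=\{f\in\OO_K\langle\xx\rangle^d : \|f-\xx\|\le r\}.
\]
This is a group under composition:
the operator $\Delta h=h\circ f-h$ has norm at most $r$,
and $f^{-1}=\sum_{n\ge0}(-\Delta)^n\xx$.

\begin{theorem}
\label{T:formal}
Let $R$ be a finitely generated subring of $\C$,
and let $\Gamma$ be the group of elements of $\Diff$
with linear part in $\GL_d(R)$.
Every subset $S\subseteq F_m$ has a finite subset $S_0$
such that for all $\ff\in\Gamma^m$ and all $N\ge1$,
\[
  w(\ff)\equiv\xx \bmod \mm^{N+1}\text{ for all }w\in S_0
  \quad\Longrightarrow\quad
  w(\ff)\equiv\xx \bmod \mm^{N+1}\text{ for all }w\in S.
\]
In particular, every finitely generated subgroup of $\Diff$
is equationally Noetherian.
\end{theorem}

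\begin{theorem}
\label{T:padic}
If $r<|p|^{1/(p-1)}$, then for every nonempty subset $S\subseteq G_r*F_m$
there exist a finite subset $S_0\subseteq S$ and a real number $M$ such that
\[
  \sup_{w\in S}\|w(\ff)-\xx\|\le M\max_{w\in S_0}\|w(\ff)-\xx\|
  \qquad\text{for all }\ff\in G_r^m.
\]
In particular, $G_r$ is equationally Noetherian.
\end{theorem}

\begin{theorem}
\label{T:basis}
Let $0<\theta<1$.
Let $E$ be a complete valued extension of $K$
with commuting $K$-linear derivations $\delta_1,\ldots,\delta_d$
of operator norm at most $\theta$.
Let $Y=(Y_{k,\alpha})$ be indeterminates indexed by $1\le k\le m$
and $\alpha\in\Z_{\ge0}^d$,
and let $W(b)$ denote the value of $W\in\OO_E\langle Y\rangle$
at $Y_{k,\alpha}=\delta^\alpha b_k$.
Then for every nonempty subset $\calJ\subseteq\OO_E\langle Y\rangle$
there exist a finite subset $\calJ_0\subseteq\calJ$ and a real number $M$
such that
\[
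  \sup_{W\in\calJ}|W(b)|\le M\max_{W\in\calJ_0}|W(b)|
  \qquad\text{for all $b\in E^m$ with }\max_k|b_k|\le\theta.
\]
\end{theorem}

We first deduce Theorems \ref{T:padic} and~\ref{T:formal}
from Theorem~\ref{T:basis}.
The estimate needed is the one by which Poonen~\cite{Poo14}
interpolates the iterates of an element of $G_r$:
when $r<|p|^{1/(p-1)}$,
the decay of $r^n$ outweighs the denominator $n!$.
Here it makes $\Delta$ a convergent differential operator,
so that every word equation becomes a differential equation.

\begin{proof}[Proof of Theorem~\ref{T:padic}]
Choose $\lambda,\eta\in K$ with $|\lambda|<1$
and $r<|\eta|<|\lambda|\,|p|^{1/(p-1)}$.
Let $E$ be the completed fraction field of $\OO_K\langle\xx\rangle$,
let $\delta_j=\lambda\,\partial/\partial x_j$,
and let $\theta=\max(|\lambda|,r/|\eta|)$.
Each $g\in G_r$ has the form $\xx+\eta u$ with $\|u\|\le\theta$,
and for $h\in\OO_K\langle\xx\rangle$, Taylor's formula reads
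\begin{equation}
\label{E:Taylor}
  h\circ g-h=\sum_{\alpha\ne0}
  \frac{(\eta/\lambda)^{|\alpha|}}{\alpha!}\,u^\alpha\,\delta^\alpha h.
\end{equation}
Since $|\alpha!|\ge|p|^{|\alpha|/(p-1)}$,
the scalars in~\eqref{E:Taylor} lie in $\OO_K$ and tend to $0$.

Given $\ff=(f_1,\ldots,f_m)$, let $b\in E^{2md}$ list the coordinates
of the tuples $(f_k^{\pm1}-\xx)/\eta$.
We claim that each coordinate of $w(\ff)-\xx$ equals $W(b)$
for some $W\in\OO_E\langle Y\rangle$ independent of $\ff$.
The $\delta_j$ extend to $\OO_E\langle Y\rangle$
compatibly with evaluation, by shifting the indices $\alpha$.
If $g$ is a coefficient or one of the $f_k^{\pm1}$, then
\[
  w(\ff)\circ g-\xx=(w(\ff)-\xx)\circ g+(g-\xx).
\]
Thus the claim follows from~\eqref{E:Taylor} by induction on the length of $w$.
Apply Theorem~\ref{T:basis} to the series $W$ arising from the words in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:formal}]
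By~\cite{Cas76}, a finitely generated domain of characteristic $0$
embeds in $\Z_p$ for some prime $p$.
Fix such an embedding of $R$, and extend it to an embedding of $\C$ in $K=\C_p$.
Let $\Gamma'$ be the kernel of the resulting homomorphism
$\Gamma\to\GL_d(\Z/p^2\Z)$.
We may assume that $S$ is nonempty.

We first treat tuples in $\Gamma'$.
Let $S_0$ be given by Theorem~\ref{T:padic} with $r=|p|^2$.
Fix $\ff\in(\Gamma')^m$ and $N$.
The assertion depends only on $N$-jets,
so we may assume that the $f_k$ are polynomial.
Then the tuple $\ff_t$ of maps $t^{-1}f_k(t\xx)$ lies in $G_r^m$
for all sufficiently small $t\in K^\times$, say for $|t|\le|t_0|$.
The degree $n$ part of $w(\ff_t)-\xx$ is $(t/t_0)^{n-1}$ times
that of $w(\ff_{t_0})-\xx$, so
\[
  w(\ff)\equiv\xx \bmod \mm^{N+1}
  \quad\Longleftrightarrow\quad
  \|w(\ff_t)-\xx\|=O(|t|^N)\text{ as }t\to0.
\]
By Theorem~\ref{T:padic}, if the right side holds for all $w\in S_0$,
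then it holds for all $w\in S$.

The passage to $\Gamma$ is the standard finite index argument;
cf.~\cite{BMRo97}.
Let $F'$ be the intersection of the kernels of the finitely many
homomorphisms $F_m\to\Gamma/\Gamma'$.
It has finite index in $F_m$, so it is free of finite rank,
and every homomorphism $F_m\to\Gamma$ maps it into $\Gamma'$.
Let $H$ be the subgroup generated by $S$.
The previous paragraph, applied to the subset $H\cap F'$ of $F'$,
gives a finite subset of $H\cap F'$.
Add to it coset representatives for $H\cap F'$ in $H$,
and choose a finite $S_0\subseteq S$
generating a subgroup that contains all these elements.
If $S_0$ has trivial image in the group of $N$-jets,
then so does $H\cap F'$, and hence so does $H$.

Finally, a finitely generated subgroup of $\Diff$
lies in $\Gamma$ for some $R$,
and coefficients are handled by treating its generators as extra unknowns.
\end{proof}

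It remains to prove Theorem~\ref{T:basis}.
We will follow a sequence of putative counterexamples along an ultrafilter,
and change coordinates until one member of $\calJ$ divides all the others.
Each change lowers a multiplicity.
It is centered at a solution of one differential equation,
and such a solution can be handled with only $d-1$ derivations.
The choice of center is the Tschirnhaus device
from local resolution of singularities, as in~\cite{BM88}.
Related arguments for differential polynomials over valued fields
appear in \cite{Sca00} and~\cite{ADH17}.

Fix a set $I$ and an ultrafilter on it, whose members we call \defi{large}.
Let $(E_i)_{i\in I}$ be complete valued extensions of $K$.
A \defi{sequence} is an element $x$ of $\prod_{i\in U}E_i$ for some large $U$.
Let $[x]\in[0,\infty]$ be the limit of $|x_i|$ along the ultrafilter.
A \defi{constant} is an element of $K$,
and $\pi$ and $\pi'$ always denote nonzero constants
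of absolute value less than $1$.

From now on, a \defi{ring} is an $\OO_K$-subalgebra $A$
of $\prod_{i\in U}\OO_{E_i}$, for some large $U$,
that contains $\sum_{n\ge0}p^na_n$ whenever all $a_n\in A$.
It then contains every sum $\sum\pi^na_n$ too.
For $X\subseteq\prod_{i\in U}\OO_{E_i}$,
let $A\langle X\rangle$ be the smallest ring containing $A$ and $X$;
it consists of the sums $\sum p^na_n$ with $a_n\in A[X]$.
We say that $A'$ \defi{contains} $A$ if it does so
after shrinking $U$ and extending the fields $E_i$.
An inclusion between infinite sets of sequences
is always required to hold on a single large set.

Call a class $\calC$ of rings \defi{closed}
if every $C\in\calC$ has the following two properties.
\begin{enumerate}
\item[(P1)] For every nonempty $J\subseteq C$, there exist $x\in J$,
a constant $\lambda\ne0$, and $C'\in\calC$ containing $C$,
such that $\lambda J\subseteq xC'$.
\item[(P2)] If $x,y\in C$, with $x_i\ne0$ on a large set, and $[y/x]<1$,
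then $y/x$ lies in some $C'\in\calC$ containing $C$.
\end{enumerate}
Call a ring \defi{good} if it is contained in a member of a closed class.
Subrings of good rings are good.
In (P1) and (P2) we can replace $C'$ by its subring
$C\langle\lambda J/x\rangle$ or $C\langle y/x\rangle$
(or just shrink $U$, if $x$ vanishes on a large set),
so the good rings over the given fields $E_i$ form a closed class.
In particular, goodness is unaffected by extending the fields.

Goodness does not refer to derivations.
Now suppose that the $E_i$ carry commuting $K$-linear derivations
$\delta_1,\ldots,\delta_d$ of norm at most some $\theta<1$ independent of $i$.
Call a ring $A$ \defi{stable} if there is a constant $\mu$ with $|\mu|<1$
such that $\delta_jA\subseteq\mu A$ for all $j$.
We always choose $\mu$ with $|\mu|\ge\theta$.
When $d=0$, every ring is stable.

\begin{lemma}
\label{L:stable}
The good stable rings over the fields $E_i$ form a closed class.
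\end{lemma}

\begin{proof}
Let $A$ be good and stable.
Choose a constant $\nu$ with $|\mu|<|\nu|<1$, and let $D_j=\delta_j/\nu$.
Let $J$ and $x$ be as in (P1) for the good ring $A$,
or let $x,y$ be as in (P2) and put $J=\{y\}$.
We may assume that $x$ is nowhere zero.
Apply (P1) to the set of all $(\delta/\mu)^\alpha y$ with $y\in J\cup\{x\}$.
The resulting element $x'$ satisfies $[x'/x]<\infty$,
so (P2) applies to a nonzero constant multiple of $x'/x$.
We obtain a good ring $B\supseteq A$ and a constant $\lambda\ne0$ such that
\[
  \lambda\,\bigl((\delta/\mu)^\alpha y\bigr)/x\in B
  \qquad\text{for all $\alpha$ and all $y\in J\cup\{x\}$.}
\]
Since $|\mu/\nu|<1$, for each such $y$ we have $(D^\alpha y)/x\in B$
for all but finitely many $\alpha$.
Also $[(D^\alpha x)/x]<1$ for $\alpha\ne0$,
so finitely many uses of (P2) put all the $(D^\alpha x)/x$ in $B$.
In the case of (P2) we can do the same for the $(D^\alpha y)/x$,
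and then take $\lambda=1$.
The ring generated over $A$ by the $(D^\alpha x)/x$
and the $\lambda(D^\alpha y)/x$ for $y\in J$ lies in $B$, so it is good.
By the quotient rule it is preserved by the $D_j$, so it is stable.
\end{proof}

To \defi{enlarge} a good stable ring is to replace it
by a good stable ring containing it.

\begin{lemma}
\label{L:series}
Let $A$ be good and stable, and let $Z$ be a set of indeterminates.
\begin{enumerate}
\item[(a)] Let $\calJ\subseteq A\langle Z\rangle$ be nonempty.
After enlarging $A$, either $\calJ=\{0\}$, or $\calJ=a\calJ'$,
where $a\in A[1/p]$ is nowhere zero, $\calJ'\subseteq A\langle Z\rangle$,
and some member of $\calJ'$ has a coefficient $w$ with $[w]>0$.
\item[(b)] Let $\ell\in A$ and $W\in A\langle Z\rangle$.
Suppose that $[w]<[\ell]$ for every coefficient $w$ of $W$.
After enlarging $A$, we have $1/\ell\in A[1/p]$
and $W/\ell\in\pi A\langle Z\rangle$ for some $\pi$.
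\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write each coefficient of each member of $\calJ$ as $p^ky$ with $y\in A$,
in such a way that $k\to\infty$ within each series.
Apply (P1) to the set of all these $y$.
If $x$ vanishes on a large set, then so does $\calJ$.
Otherwise take $a=x/\lambda$.
Then some member of $\calJ'$ has a nonzero constant among its coefficients.

(b) Since the numbers $[w]$ tend to $0$,
there is $\pi$ with $[w]<[\pi\ell]$ for all $w$.
By (P2) we may assume that $p^n/\ell\in A$ for some $n$.
Then all but finitely many of the $w/(\pi\ell)$ lie in $A$,
and they tend to $0$ there.
Apply (P2) to the others.
\end{proof}

The next lemma involves no derivations.
It is a form of flattening by blowing up; cf.~\cite{BL93}.

\begin{lemma}
\label{L:ordinary}
If $A$ is good and $z_1,\ldots,z_k$ are sequences with $[z_j]<1$,
then $A\langle z_1,\ldots,z_k\rangle$ is good.
\end{lemma}

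\begin{proof}
We show that the rings of this form, for all $A$ and $k$, form a closed class.
Property (P2) is immediate.
For (P1), let $B=A\langle Z_1,\ldots,Z_k\rangle$,
and take $d=0$ in Lemma~\ref{L:series}.
We allow two moves.
The first is to enlarge $A$.
The second is to substitute $\lambda_jZ_j$ for $Z_j$
and $z_j/\lambda_j$ for $z_j$,
for constants with $[z_j]<|\lambda_j|\le1$.
Call a nonempty set $\calJ\subseteq B$ \defi{controlled}
if after finitely many moves there exist $W_1,\ldots,W_n\in\calJ$
and a constant $\lambda\ne0$ such that $\lambda\calJ\subseteq\sum W_jB$.

We claim that $\calJ\cup\{P_1,\ldots,P_t\}$ is controlled
whenever each $P_j$ is congruent modulo some $\pi B$
to a monomial $Z^{\kappa_j}$.
We use Noetherian induction on the ideal $\mathfrak a$
of $\Z[Z_1,\ldots,Z_k]$ generated by these monomials.
By successive approximation modulo powers of $\pi$,
every element of $B$ is congruent modulo $\sum P_jB$
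to a series involving no monomial of $\mathfrak a$.
So we may assume that $\calJ$ consists of such series.
Apply Lemma~\ref{L:series}(a).
If $\calJ=\{0\}$, we are done.
Otherwise $\calJ=a\calJ'$,
and some $W\in\calJ'$ has a coefficient $w$ with $[w]>0$.
Make a move of the second kind,
with the $|\lambda_j|$ generic and close to $1$.
The $P_j$ keep their form, up to constant factors and a change of $\pi$,
and $W$ now has a term $\ell Z^\kappa$
with $[\ell]>[w]$ for all its other coefficients $w$.
By Lemma~\ref{L:series}(b), we may assume that $P=W/\ell$
is congruent to $Z^\kappa$ modulo some $\pi B$.
Since $Z^\kappa\notin\mathfrak a$,
the inductive hypothesis shows that
$\calJ'\cup\{P_1,\ldots,P_t,P\}$ is controlled.
We can omit $P$, because $P\in WB[1/p]$.
Multiplying by $a\in A[1/p]$ proves the claim.

The case $t=0$ says that every nonempty $\calJ$ is controlled.
Given $J\subseteq A\langle z_1,\ldots,z_k\rangle$, lift it to $\calJ\subseteq B$,
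and let $x$ be one of $W_1(z),\ldots,W_n(z)$
that has the greatest absolute value on a large set.
If $x$ vanishes on a large set, then so does $J$.
Otherwise we obtain (P1) by appending the sequences $pW_j(z)/x$
to the list $z_1,\ldots,z_k$.
\end{proof}

\begin{proposition}
\label{P:adjoin}
If $A$ is good and stable and $b$ is a sequence with $[b]<1$,
then some good stable ring over the same fields contains both $A$ and $b$.
\end{proposition}

\begin{proof}
We use induction on $d$. The case $d=0$ is Lemma~\ref{L:ordinary},
so let $d\ge1$.
It suffices to show that the ring
$A\{b\}=A\langle\delta^\alpha b:\alpha\in\Z_{\ge0}^d\rangle$ is always good.
Indeed, this statement applied to the derivations $\delta_j/\nu$,
where $|\mu|<|\nu|<1$, gives a good ring that is stable for the $\delta_j$.

Let $Y=(Y_\alpha)_{\alpha\in\Z_{\ge0}^d}$,
so that $W\mapsto W(b)$ maps $A\langle Y\rangle$ onto $A\{b\}$.
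Suppose that $b=c+\rho b'$, where $c,\rho\in A$,
all $\rho_i$ lie in $K$, and $[b']<1$.
Write $W(c+\rho Y)$ for the element of $A\langle Y\rangle$ obtained by
substituting $\delta^\alpha c+\rho Y_\alpha$ for $Y_\alpha$.
Its value at $b'$ is $W(b)$, so $A\{b\}\subseteq A\{b'\}$.
In the steps below, enlarging $A$ may involve
extending the fields and their derivations,
and increasing $\theta$ to another number less than $1$.

\medskip
\noindent\emph{Step 1.
Let $T\in Y_\gamma+\pi A\langle Y\rangle$, where $\gamma=(0,\ldots,0,n)$.
After enlarging $A$, there exists $c\in A$
with $|b_i-c_i|\le2|T(b)_i|$ on a large set.}

Choose a constant $\nu$ with $|\mu|<|\nu|<1$
and $|\nu|^{n+1}>\max(1/2,|\pi|,[b])$, and let $D_j=\delta_j/\nu$.
We first solve $T(c)=0$ for each $i$ separately.
If $T(b)_i=0$, let $c_i=b_i$ and $\rho_i=0$.
Otherwise choose $\rho_i\in K$ with
\[
  |T(b)_i|\,|\nu|^{-n}\le|\rho_i|\le|T(b)_i|\,|\nu|^{-n-1}.
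\]
Since $[T(b)]\le\max(|\pi|,[b])$, we have $[\rho]<1$,
so we may assume that all $|\rho_i|\le1$.
Let $X=(X_\alpha)$ be new indeterminates,
and extend the $D_j$ continuously to $\OO_{E_i}\langle X\rangle$
so that $D^\beta X_\alpha=X_{\alpha+\beta}$.
In the $i$th component of $T$,
substitute $\delta^\alpha b_i+\rho_i\nu^{|\alpha|}X_\alpha$ for $Y_\alpha$,
and divide by $\rho_i\nu^n$.
The result is a series $\Theta\equiv X_\gamma+\tau\pmod{\pi/\nu^n}$,
where $\tau=T(b)_i/(\rho_i\nu^n)\in\OO_{E_i}$.
Hence
\[
  D^\beta\Theta\equiv X_{\gamma+\beta}+D^\beta\tau\pmod{\pi/\nu^n}
  \qquad\text{for all }\beta.
\]
Consider the continuous $\OO_{E_i}$-algebra endomorphism
of $\OO_{E_i}\langle X\rangle$
that sends $X_{\gamma+\beta}$ to $D^\beta\Theta$
and fixes $X_\alpha$ for $\alpha_d<n$.
It is a translation modulo $\pi/\nu^n$, so it is an automorphism.
Therefore the quotient of $\OO_{E_i}\langle X\rangle$
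by the closed ideal generated by the $D^\beta\Theta$
is $\OO_{E_i}\langle X_\alpha:\alpha_d<n\rangle$.
The $D_j$ descend to this quotient.
They do not increase its Gauss norm,
since each nonzero element is a scalar times an element of norm $1$.
So they extend to its completed fraction field with norm at most $1$.
Replace $E_i$ by this field, and $\theta$ by $|\nu|$.
Let $c_i$ be the image of $b_i+\rho_iX_0$.
Then $T(c)=0$, $[c]<1$, and $|b_i-c_i|\le|\rho_i|\le2|T(b)_i|$.

It remains to put $c$ in a good stable ring.
Choose a constant $\nu'$ with $|\nu|<|\nu'|<1$,
let $D'_j=\delta_j/\nu'$, and let
\[
  B=A\langle (D')^\alpha c:\alpha\in\Z_{\ge0}^d\rangle,
  \qquad
  B_0=A\langle (D')^\alpha c:\alpha_d<n\rangle.
\]
The $D'_j$ preserve $B$, so $B$ is stable.
The equation $T(c)=0$ gives $(D')^\gamma c\in\pi'B$,
where $\pi'=\pi/(\nu')^n$.
Differentiating gives $(D')^{\gamma+\beta}c\in\pi'B$ for all $\beta$.
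Thus $B=B_0+\pi'B$, and iterating shows that $B=B_0$.
The derivations $D'_1,\ldots,D'_{d-1}$ have norm at most $|\nu/\nu'|<1$,
and $A$ is stable for them.
Apply the inductive hypothesis with these $d-1$ derivations
to $c,D'_dc,\ldots,(D'_d)^{n-1}c$ in turn.
The resulting good ring contains $B_0$, so $B$ is good.
This completes Step~1.

Taking $T=Y_\gamma$ with $n$ large, so that $[T(b)]\le\theta^n$ is small,
shows the following.
\begin{itemize}
\item[($*$)] For every constant $\lambda\ne0$, after enlarging $A$
we can write $b=c+\lambda b'$ with $c\in A$ and $[b']<1$.
\end{itemize}

\medskip
\noindent\emph{Step 2.
Let $T\in A\langle Y\rangle$.
Suppose that $[T(b)]=0$ and that the numbers
$t_\alpha=[(\partial T/\partial Y_\alpha)(b)]$ are not all $0$.
After enlarging $A$, there exist $c\in A$ and a real number $M>0$
with $|b_i-c_i|\le M|T(b)_i|$ on a large set.}

The $t_\alpha$ tend to $0$.
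We make three changes of derivations,
rewriting $T$ each time by the corresponding linear substitution
in the $Y_\alpha$.
First, divide all the $\delta_j$ by a constant $\nu$
with $|\nu|<1$ generic and close to $1$.
This multiplies $t_\alpha$ by $|\nu|^{|\alpha|}$,
so the maximum of the $t_\alpha$ is now attained in only one order $|\alpha|=n$.
Second, replace $\delta_j$ by $\delta_j-\xi_j\delta_d$ for $j<d$,
where $\xi_j\in\OO_K$.
This does not increase the maximum in any order,
and for $\gamma=(0,\ldots,0,n)$ the new $t_\gamma$ is
\[
  \Bigl[\,\sum_{|\alpha|=n}\frac{\partial T}{\partial Y_\alpha}(b)\,
  \xi_1^{\alpha_1}\cdots\xi_{d-1}^{\alpha_{d-1}}\Bigr].
\]
The residue field of $K$ is infinite,
so by Lagrange interpolation this equals the maximum for some $\xi$.
Third, divide $\delta_1,\ldots,\delta_{d-1}$ by a constant
of absolute value slightly less than $1$.
Now $t_\gamma>t_\alpha$ for all $\alpha\ne\gamma$.
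The new derivations still have norms bounded by a number less than $1$,
and $A$ is stable for them.
The old derivations are $\OO_K$-linear combinations of the new ones,
so an enlargement of $A$ for the new ones is also one for the old ones.

Apply ($*$) with $|\lambda|<t_\gamma$.
The coefficient $\ell$ of $Y_\gamma$ in $T(c+\lambda Y)$
satisfies $[\ell]=|\lambda|t_\gamma$.
The coefficient of any other $Y_\alpha$ has limit
at most $|\lambda|\max(t_\alpha,|\lambda|)<[\ell]$,
and the coefficients in degree at least $2$ have limit
at most $|\lambda|^2<[\ell]$.
Evaluating at $b'$ and using $[T(b)]=0$ shows that the remaining coefficient
satisfies $[T(c)]\le[\ell][b']<[\ell]$.
By Lemma~\ref{L:series}(b), we may assume that
$T(c+\lambda Y)/\ell\in Y_\gamma+\pi A\langle Y\rangle$.
Step~1, applied to $b'$, gives $c'\in A$
with $|b'_i-c'_i|\le2|T(b)_i/\ell_i|$.
Since $[\ell]>0$, the element $c+\lambda c'$ has the required property.

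\medskip
Let $\calC$ be the class of all rings $A\{b\}$ with $A$ good and stable
and $[b]<1$, over all families of fields with derivations as above.

\medskip
\noindent\emph{Step 3.
Let $J\subseteq A\{b\}$ be nonempty.
There exists $C'\in\calC$ containing $A\{b\}$
in which either $J=\{0\}$, or $J=aJ'$,
where $a$ is a nowhere zero sequence, $J'\subseteq C'$,
and $[u]>0$ for some $u\in J'$.}

Lift $J$ to $\calJ\subseteq A\langle Y\rangle$.
By Lemma~\ref{L:series}(a), we may assume that
some $W\in\calJ$ has a coefficient $w$ with $[w]>0$.
For a finitely supported multi-index $\kappa=(\kappa_\alpha)$,
let $W_\kappa\in A\langle Y\rangle$
be the divided derivative $(\partial/\partial Y)^\kappa W/\kappa!$.
Choose $N$ with $|p^N|<[w]$.
Modulo $p^N$ the series $W$ is a polynomial,
and expanding it about $(\delta^\alpha b)$
shows that $[W_\kappa(b)]\ge[w]$ for some $\kappa$.
Hence the \defi{multiplicity}
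\[
  e=\min\{\,|\kappa| : [W_\kappa(b)]>0\text{ for some }W\in\calJ\,\}
\]
is finite.
We use induction on $e$. If $e=0$, there is nothing to prove.

Let $e\ge1$, and choose $W$ and $\kappa$ attaining the minimum.
Choose $\alpha$ with $\kappa_\alpha>0$,
let $\kappa'$ be $\kappa$ with this entry lowered by $1$,
and let $T=W_{\kappa'}$.
Then $[T(b)]=0$ by minimality,
and $\partial T/\partial Y_\alpha=\kappa_\alpha W_\kappa$.
Since $K$ has characteristic $0$, Step~2 applies and gives $c$ and $M$.
If $T(b)$ vanishes on a large set, then $b=c\in A$ there, so $J\subseteq A$,
and Lemma~\ref{L:series}(a) with no indeterminates
finishes the step with $C'=A\{0\}$.

Otherwise choose $\rho_i\in K^\times$
with $2M|T(b)_i|\le|\rho_i|\le4M|T(b)_i|$.
Then $[\rho]=0$, so $A\langle\rho\rangle$ is good by Lemma~\ref{L:ordinary}.
It is stable because $\delta_j\rho=0$, so we may assume that $\rho\in A$.
Write $b=c+\rho b'$; then $[b']\le1/2$.
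Apply Lemma~\ref{L:series}(a) to the series $V(c+\rho Y)$ for $V\in\calJ$,
among which $W(c+\rho Y)$ is nonzero on a large set.
This gives series $V'=V(c+\rho Y)/a$ in $A\langle Y\rangle$,
whose multiplicity $e'$ at $b'$ is finite.
For every multi-index $\sigma$,
\[
  V'_\sigma(b')=\rho^{|\sigma|}\,V_\sigma(b)/a.
\]
If $[\rho^e/a]>0$, then
$[W'_{\kappa'}(b')]=[\rho^{e-1}T(b)/a]>0$, so $e'<e$.
If $[\rho^e/a]=0$, then $[V'_\sigma(b')]=0$
for all $V$ and all $|\sigma|\ge e$, so again $e'<e$.
Since $V(b)=aV'(b')$, the inductive hypothesis completes Step~3.

\medskip
\noindent\emph{Step 4. The class $\calC$ is closed.}

We begin with (P2).
After applying Step~3 to $\{x,y\}$ and cancelling $a$,
we may assume that $x=W(b)$ and $y=V(b)$ with $[y]<[x]$.
Apply ($*$) with $|\lambda|<[x]$, and let $\ell=W(c)$.
Then $[\ell]=[x]$, and all coefficients of $W(c+\lambda Y)-\ell$
and of $V(c+\lambda Y)$ have limit less than $[\ell]$.
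By Lemma~\ref{L:series}(b), we may assume that
$x/\ell\in1+\pi A\{b'\}$ and $y/\ell\in A\{b'\}$.
Summing a geometric series gives $y/x\in A\{b'\}$.

For (P1), apply Step~3 to $J$.
If $J=\{0\}$, we are done.
Otherwise, by (P2) we may assume that $\lambda/u\in C'$
for some constant $\lambda\ne0$.
Then $x=au$ lies in $J$, and $\lambda J\subseteq xC'$.
Thus $\calC$ is closed, and $A\{b\}$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:basis}]
Suppose that the theorem fails.
Let $I$ be the directed set of pairs $i=(\calJ_0,M)$,
with $\calJ_0\subseteq\calJ$ finite and nonempty and $M\in\Z_{>0}$.
For each $i$, choose a tuple $b^{(i)}$ violating the corresponding inequality.
Choose an ultrafilter on $I$ containing all the sets $\{i:i\ge i_0\}$,
and let $E_i=E$.
The diagonal copy of $\OO_E$ is stable,
and it forms a closed class by itself, so it is good.
By $m$ applications of Proposition~\ref{P:adjoin},
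some good stable ring contains $\OO_E$ and the sequences $(b_k^{(i)})_i$.
It therefore contains $(W(b^{(i)}))_i$ for every $W\in\calJ$.
By (P1), there exist $W_0\in\calJ$, a constant $\lambda\ne0$,
and a large set $U$ such that
\[
  |\lambda\,W(b^{(i)})|\le|W_0(b^{(i)})|
  \qquad\text{for all $W\in\calJ$ and all $i\in U$.}
\]
But $U$ contains a pair $i=(\calJ_0,M)$
with $W_0\in\calJ_0$ and $M\ge1/|\lambda|$.
This contradicts the choice of $b^{(i)}$.
\end{proof}

\begin{remark}
In the language of Groves and Hull~\cite{GH19},
Theorem~\ref{T:formal} says that the images of $\Gamma$
in the groups of $N$-jets form an equationally Noetherian family.
It also implies that a finitely generated group
of real analytic or holomorphic diffeomorphisms of a connected manifold
is equationally Noetherian as soon as it has a finite orbit.
Indeed, the stabilizer of a point of that orbit embeds in $\Diff$,
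and the finite index argument above applies.
This covers every finitely generated group
of real analytic diffeomorphisms of $[0,1]$.
\end{remark}

\begin{remark}
Finite generation cannot be dropped
from the last sentence of Theorem~\ref{T:formal}.
Let $\zeta_n$ be a primitive $2^n$th root of unity.
The germ $x+x^{2^n+1}$ commutes with $\zeta_jx$ if and only if $j\le n$,
so the equations stating that an unknown germ commutes with every $\zeta_jx$
are not equivalent to finitely many of them.
This example uses infinitely many coefficients.
We do not know whether the first assertion of Theorem~\ref{T:formal},
which involves no coefficients, holds with $R=\C$.
Nor do we know whether Theorem~\ref{T:padic} holds for every $r<1$.
\end{remark}

\begin{remark}
Theorem~\ref{T:formal} fails over $\F_p$,
even for germs tangent to the identity.
Let $V_n$ be the $\F_p$-span of the polynomials $x^2(1+x)^j$ for $0\le j<n$,
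and for $n\ge1$ define
\[
  f=(x,\,y+x^2,\,z),\qquad
  g=(x,\,(1+x)y,\,z),\qquad
  h_n=\Bigl(x,\,y,\,z+\prod_{v\in V_n}(y-v)\Bigr).
\]
For $j\ge0$, the germ $g^jfg^{-j}$ translates $y$ by $x^2(1+x)^j$,
so it commutes with $h_n$ if and only if $j<n$.
\end{remark}

\begin{thebibliography}{MNOP25}

\bibitem[ADH17]{ADH17}
M.~Aschenbrenner, L.~van den Dries, and J.~van der Hoeven,
\emph{Asymptotic differential algebra and model theory of transseries},
Ann. of Math. Stud., vol.~195, Princeton University Press, 2017.

\bibitem[BMRe99]{BMRe99}
G.~Baumslag, A.~Myasnikov, and V.~Remeslennikov,
\emph{Algebraic geometry over groups. I. Algebraic sets and ideal theory},
J. Algebra \textbf{219} (1999), 16--79.

\bibitem[BMRo97]{BMRo97}
G.~Baumslag, A.~Myasnikov, and V.~Roman'kov,
\emph{Two theorems about equationally Noetherian groups},
J. Algebra \textbf{194} (1997), 654--664.

\bibitem[BM88]{BM88}
E.~Bierstone and P.~D. Milman,
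\emph{Semianalytic and subanalytic sets},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{67} (1988), 5--42.

\bibitem[BL93]{BL93}
S.~Bosch and W.~L\"utkebohmert,
\emph{Formal and rigid geometry. II. Flattening techniques},
Math. Ann. \textbf{296} (1993), 403--429.

\bibitem[Bry77]{Bry77}
R.~M. Bryant,
\emph{The verbal topology of a group},
J. Algebra \textbf{48} (1977), 340--346.

\bibitem[CCGS19]{CCGS19}
S.~Cantat, D.~Cerveau, V.~Guirardel, and J.~Souto,
\emph{Surface groups in the group of germs of analytic diffeomorphisms
in one variable},
arXiv:1909.01581.

\bibitem[Cas76]{Cas76}
J.~W.~S. Cassels,
\emph{An embedding theorem for fields},
Bull. Austral. Math. Soc. \textbf{14} (1976), 193--198.

\bibitem[CD22]{CD22}
D.~Cerveau and J.~D\'eserti,
\emph{Algebraic properties of the group of germs of diffeomorphisms},
arXiv:2206.09652.

\bibitem[FP92]{FP92}
E.~Formanek and C.~Procesi,
\emph{The automorphism group of a free group is not linear},
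J. Algebra \textbf{149} (1992), 494--499.

\bibitem[GH19]{GH19}
D.~Groves and M.~Hull,
\emph{Homomorphisms to acylindrically hyperbolic groups I:
Equationally noetherian groups and families},
Trans. Amer. Math. Soc. \textbf{372} (2019), 7141--7190.

\bibitem[Gub86]{Gub86}
V.~S. Guba,
\emph{Equivalence of infinite systems of equations in free groups
and semigroups to finite subsystems},
Mat. Zametki \textbf{40} (1986), 321--324.

\bibitem[MNOP25]{MNOP25}
P.~Marde\v{s}i\'c, D.~Novikov, L.~Ortiz-Bobadilla, and J.~Pontigo-Herrera,
\emph{Noetherianity and length of Melnikov functions},
preprint.

\bibitem[Poo14]{Poo14}
B.~Poonen,
\emph{$p$-adic interpolation of iterates},
Bull. Lond. Math. Soc. \textbf{46} (2014), 525--527.

\bibitem[Rau34]{Rau34}
H.~W. Raudenbush, Jr.,
\emph{Ideal theory and algebraic differential equations},
Trans. Amer. Math. Soc. \textbf{36} (1934), 361--368.

\bibitem[Sca00]{Sca00}
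T.~Scanlon,
\emph{A model complete theory of valued $D$-fields},
J. Symbolic Logic \textbf{65} (2000), 1758--1784.

\bibitem[Sel09]{Sel09}
Z.~Sela,
\emph{Diophantine geometry over groups VII:
The elementary theory of a hyperbolic group},
Proc. Lond. Math. Soc. (3) \textbf{99} (2009), 217--273.

\bibitem[WR19]{WR19}
R.~Weidmann and C.~Reinfeldt,
\emph{Makanin--Razborov diagrams for hyperbolic groups},
Ann. Math. Blaise Pascal \textbf{26} (2019), 119--208.

\end{thebibliography}

\end{document}
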